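\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{note}[theorem]{Note}
\numberwithin{equation}{section}

\newcommand\C{{\mathbb C}}
\renewcommand\O{{\mathcal O}}
\newcommand\G{{\mathbf G}}
\newcommand\g{{\mathfrak g}}
\newcommand\og{{\overline{\mathfrak g}}}
\newcommand\oG{{\overline G}}
\newcommand\oE{{\overline E}}
\newcommand\oV{{\overline V}}
\newcommand\fa{{\mathfrak a}}
\newcommand\fc{{\mathfrak c}}
\newcommand\fk{{\mathfrak k}}
\newcommand\fz{{\mathfrak z}}
\newcommand\GL{{\mathrm{GL}}}
\newcommand\Sp{{\mathrm{Sp}}}
\newcommand\U{{\mathrm U}}
\newcommand\ind{{\mathrm{ind}}}
\newcommand\tr{{\mathrm{tr}}}
\newcommand\pr{{\mathrm{pr}}}

\begin{document}

\title[Clifford theory and small representations]{Clifford theory and small representations of reductive groups over finite local rings}
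\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a finite quotient of a discrete valuation ring of odd residue characteristic $p$. Let $\G$ be a classical group, or a simple group for which $p$ is very good. Every irreducible representation of $\G(A)$ lies over an adjoint orbit defined over the residue field.

We prove an extension theorem for characters of congruence subgroups that applies to every orbit. We use it to find the least degree of a representation over each orbit and, for the classical groups, to classify the representations of that degree. We also construct the regular representations in all types, prove that the Gelfand--Graev representations are multiplicity free, and find the least degree of a primitive representation. For symplectic and unitary groups this characterizes the Weil representations.
\end{abstract}

\maketitle

\section{Introduction}

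The representations of a reductive group over a finite local ring are usually approached through Clifford theory. A complete list would involve a wild matrix problem \cite{St}, so work has concentrated on particular families. Rings of length two are treated in \cite{Si,SV} and various semisimple orbits in \cite{Ge,H2,Mo}; see also the recent preprint \cite{Ch}. The regular representations were constructed for groups of type $A$ in \cite{H1,KOS,StS} and for other classical groups in \cite{Sh,T2}. For a general reductive group, the construction of \cite{T1} assumes that certain Schur multipliers vanish. At the opposite end lie the constituents of the Weil representation, whose Clifford theory was developed in \cite{CMS} for symplectic groups and by Shau and Szechtman \cite{SS} for unitary groups.

In this paper we show that the regular and the Weil representations are the two extremes of a single family, which has members over every adjoint orbit. They are the representations of least degree over their orbit. All our results come from one extension theorem. We first set up the notation needed to state them.

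Let $\O$ be a complete discrete valuation ring of any characteristic, with uniformizer $\pi$ and finite residue field $k=F_q$ of odd characteristic $p$. Fix $\ell\geq2$ and set $A=\O/\pi^\ell\O$. Choose a linear character $\lambda$ of $A^+$ such that the character $\lambda_0(a)=\lambda(\pi^{\ell-1}a)$ of $k^+$ is nontrivial.

Let $\ell/3\leq j\leq\ell$, and let $K$ be any subgroup of $1+\pi^jM_N(A)$. For $g\in K$ and $x\in M_N(\O)$ put
$$
\log g=(g-g^{-1})/2,\qquad \alpha_x(g)=\lambda(\tr(x\log g)).
$$
Let $R_x$ consist of the $g\in K$ such that $\alpha_x([g,h])=1$ for all $h\in K$. Let $\theta_x$ be the function equal to $\sqrt{[K:R_x]}\,\alpha_x$ on $R_x$ and to $0$ elsewhere. These functions are precisely the irreducible characters of $K$ (Lemma \ref{kir}).

\begin{theorem}\label{ext} (Extension)

Let $x\in M_N(\O)$ and let $Z$ be a subgroup of $\GL_N(\O)$ that commutes with $x$. Suppose that the image $\widetilde Z$ of $Z$ in $\GL_N(A)$ normalizes $K$. Then $\theta_x$ extends to a character of $\widetilde ZK$.
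\end{theorem}

Nothing is assumed about $x$. The theorem applies, in particular, to the five families of groups in \cite{SS} and to all the congruence subgroups considered there.

From now on $\G$ is a group scheme over $\O$ of one of two kinds:

$\bullet$ classical: the isometry group of a perfect hermitian or skew hermitian form on a free $\Lambda$-module $V$ of rank $n$. Here $\Lambda$ is $\O\times\O$, the unramified quadratic extension of $\O$, or $\O$ with the trivial involution. Accordingly, $\G$ is $\GL_n$, $\U_n$, or a symplectic or full orthogonal group.

$\bullet$ simple: a simply connected semisimple group with absolutely almost simple fibers, for which $p$ is very good. In type ${}^3D_4$ we also require $p>3$.

Thus $\G$ is connected unless it is orthogonal. In every case $\G$ has a representation on some $\O^N$ whose trace form $\langle x,y\rangle=\tr(xy)$ is perfect on the Lie algebra $\g$ \cite[I.5]{SpS}. We take the natural representation, regarded over $\O$, when there is one, and the adjoint representation otherwise.

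Write $G=\G(\O)$, $\oG=\G(k)$ and $\og=\g/\pi\g$. Let $\Omega_i$ be the kernel of reduction modulo $\pi^i$ on $G$, so that $\G(A)=G/\Omega_\ell$. Unless otherwise stated, characters are trivial on $\Omega_\ell$. We apply the notation $\theta_x$ to $K=\Omega_j/\Omega_\ell$ and $x\in\g$.

Given $x\in\g$, let $Z$ be its centralizer in $G$, let $Z_i=Z\cap\Omega_i$, and let $S_r(x)$ be the stabilizer in $G$ of $x$ modulo $\pi^r$. The \emph{defect} of $x$ is the least $\delta\geq0$ such that
$$
S_{r+\delta}(x)\subseteq Z\Omega_r\quad\text{for all }r\geq1.
$$
It is always finite (Lemma \ref{defect}). We call $x$ \emph{smooth} if its defect is $0$.

\begin{theorem}\label{cliff} (Clifford Theory)

Let $\ell/3\leq j\leq\ell/2$.

(a) Suppose $x\in\g$ has defect at most $\ell-2j$. Then the stabilizer of $\theta_x$ in $G$ is $Z\Omega_j$, and $\theta_x$ has an extension $\omega$ to this group. The map
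$$
\tau\mapsto\chi(x,\tau)=\ind_{Z\Omega_j}^G\,\omega\tau
$$
is a bijection from the irreducible characters of $Z/Z_j$ onto the irreducible characters of $\G(A)$ lying over $\theta_x$.

(b) Suppose, in addition, that $\tau$ is linear and $1\leq i\leq j$. Then $\ind_{Z\Omega_j}^{Z\Omega_i}\omega\tau$ remains irreducible on $\Omega_i$, and this restriction has stabilizer $Z\Omega_i$.

(c) Take $j=\lceil\ell/3\rceil$. The sum of the squares of the degrees of the distinct characters $\chi(x,\tau)$ with $\tau$ linear is $(1-o(1))|\G(A)|$ as $\ell\to\infty$.

(d) Let $\G$ be $\GL_n$ or $\U_n$, let $\ell=2j$, and let $y\in\g$. The linear character $\theta_y$ extends to its stabilizer if and only if $y$ is congruent modulo $\pi^j$ to a smooth element. This happens exactly when $y$ has a rational canonical form modulo $\pi^j$, in the sense of \S\ref{sec:smooth}.
\end{theorem}

Part (c) says that the construction reaches almost every irreducible character in the sense of Plancherel measure. By contrast, the regular characters miss a fixed positive share of that measure whenever $\G$ is connected and nonabelian.

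Identify $\Omega_{\ell-1}/\Omega_\ell$ with $\og$. A character of $\G(A)$ \emph{lies over} $\xi\in\og$ if its restriction to this subgroup contains $y\mapsto\lambda_0(\langle\xi,y\rangle)$. Let $C$ and $\fc$ be the centralizers of $\xi$ in $\oG$ and $\og$, let $2d=\dim\og/\fc$, and set
$$
D(\xi)=[\oG:C]\,q^{(\ell-2)d}.
$$
An irreducible character that lies over $\xi$ and has degree $D(\xi)$ is called \emph{small}. We call $\xi$ regular if $\dim\fc$ is the rank of $\G$. Let $\fa$ be the space of $C$-invariant linear functionals on $\fc$, and put $c=\dim\fa$.

\begin{theorem}\label{small} (Small Characters)

Let $\xi\in\og$ and $j=\lfloor\ell/2\rfloor$.

(a) Every irreducible character of $\G(A)$ over $\xi$ has degree divisible by $D(\xi)$.

(b) The element $\xi$ has a smooth lift $x\in\g$. For every such lift, $\chi(x,\tau)$ has degree $D(\xi)\tau(1)$. In particular, small characters exist over every $\xi$.

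(c) Assume one of the following:

\quad(i) $\G$ is classical, with $q>3$ if $\Lambda=\O$;

\quad(ii) $\G$ is connected and $\xi$ is regular;

\quad(iii) $\G$ is simple, not of type $A$, and $\xi$ is a long root element.

\noindent Then every small character over $\xi$ is of the form $\chi(x,\tau)$ with $x$ smooth and $\tau$ linear, and their number is
$$
|C/[C,C]|\,q^{(\ell-2)c}.
$$

(d) In case (i), let $f_1,\dots,f_n$ be the invariant factors of $\xi$, each divisible by the next, and let $f_{n+1}=1$. Then $c=\deg f_1$ if $\Lambda\neq\O$, and
$$
c=\sum_{i=1}^n\lfloor(\deg f_i-\deg f_{i+1})/2\rfloor
$$
if $\Lambda=\O$. In case (ii), $c$ is the rank of $\G$. In case (iii), $c=0$.
\end{theorem}

Parts (a) and (b) are analogues of the Kac--Weisfeiler and Humphreys conjectures on modular Lie algebras, proved in \cite{P} and \cite{PT2}. Neither result is used here. For nilpotent elements over $\C$, the corresponding invariants of $\fc/[\fc,\fc]$ were computed in \cite{PT1}.

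We next turn to the two extremes. Suppose $\G$ is connected, and let $\mathbf B$ be a Borel subgroup with unipotent radical $\mathbf N$. Let $\mathfrak b$ and $\mathfrak n$ be their Lie algebras over $k$. A linear character $\psi$ of $\mathbf N(A)$ is \emph{nondegenerate} if on the last layer $\mathfrak n$ it equals $\lambda_0(\langle f,\cdot\rangle)$, where $f\in\og$ is, over $\overline k$, a sum of one nonzero vector from each negative simple root space.

\begin{theorem}\label{reg} (Regular Characters)

Let $\G$ be connected.

(a) If $\xi$ is regular, then every irreducible character over $\xi$ is small. There are $|C|q^{(\ell-2)\mathrm{rank}\,\G}$ of them, and they are the characters $\chi(x,\tau)$, where $x$ lifts $\xi$.

(b) If $\psi$ is nondegenerate, then $\ind_{\mathbf N(A)}^{\G(A)}\psi$ is multiplicity free. Its constituents are exactly the irreducible characters lying over elements of $f+\mathfrak b$, and these elements are regular.
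\end{theorem}

The construction of the regular characters beyond $\GL_n$ is one of the problems raised in \cite{St}. Part (b) was proved for $\GL_n$ and $\mathrm{SL}_n$ in \cite{PS}.

An irreducible character is \emph{primitive} if it lies over a noncentral element of $\og$. For simple $\G$ this means that it is nontrivial on $\Omega_{\ell-1}$. As in \cite{SS}, let $Top$ be the top layer of a Weil module, that is, its quotient by the fixed points of the subgroup $(0,\pi^{\ell-1}V)$ of the Heisenberg group.

\begin{theorem}\label{least} (Least Degree)

Suppose $\ell\geq3$.

(a) Let $\G$ be simple, not of type $A$, with dual Coxeter number $h$. Let $M$ be the number of long root elements of $\og$, listed in \S\ref{sec:least}. Set $\kappa=2$ if $\G$ is symplectic and $\kappa=1$ otherwise. The least degree of a primitive character of $\G(A)$ is
$$
\kappa^{-1}Mq^{(\ell-2)(h-1)}.
$$
If $q>3$, exactly $\kappa^2$ primitive characters have this degree. In the symplectic case they are the constituents of the top layers of two Weil modules.

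(b) Let $n\geq3$, and let $\G$ be $\GL_n$ (with $\epsilon=1$) or $\U_n$ (with $\epsilon=-1$). The least degree of a primitive character of $\G(A)$ is
$$
\frac{q^n-\epsilon^n}{q-\epsilon}\,\min(q^{n-1}-\epsilon^{n-1},\,q^{n-1})\,q^{(\ell-2)(n-1)}.
$$
If $\G=\U_n$ and $q>3$, every primitive character of this degree is the product of a linear character and a constituent of $Top$.
\end{theorem}

Over finite fields, results of this kind go back to \cite{LS,TZ}. Over $A$, lower bounds for Chevalley groups were obtained in \cite{BKMS}.

We do not classify the small characters outside the three cases of Theorem \ref{small}(c). The ramified unitary groups of \cite{SS}, which are not reductive over the fixed ring, are covered by Theorem \ref{ext} only.

\section{Preliminaries}

The first lemma is the orbit method for groups of class two. We include the proof to fix notation.

\begin{lemma}\label{kir} Each $\theta_x$ is an irreducible character of $K$, and every irreducible character of $K$ has this form. We have $\theta_x=\theta_y$ if and only if $\alpha_x$ and $\alpha_y$ are $K$-conjugate. The function $\alpha_x$ has $\theta_x(1)^2$ conjugates under $K$.
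\end{lemma}

\begin{proof} A product of three elements of $\pi^jM_N(A)$ vanishes. Hence $\log$ has inverse $u\mapsto1+u+u^2/2$, and
\begin{equation}\label{bch}
\log gh=\log g+\log h+\tfrac12[\log g,\log h],\qquad \log[g,h]=[\log g,\log h].
\end{equation}
As $|K|$ is odd, it follows that $\fk=\log K$ is a Lie ring. The alternating form $b(u,v)=\lambda(\tr(x[u,v])/2)$ is nondegenerate on $W=\fk/\log R_x$.

Give $H(W)=\C^*\times W$ the product $(s,u)(t,v)=(st\,b(u,v),u+v)$, and let $\mathfrak S$ be its Schr\"odinger representation. This is irreducible, and its character at $(s,u)$ is $s\sqrt{|W|}$ if $u=0$ and $0$ otherwise. By (\ref{bch}),
\begin{equation}\label{Theta}
\Theta(g)=\mathfrak S(\alpha_x(g),\log g)
\end{equation}
is an irreducible representation of $K$, and it affords $\theta_x$.

View $\alpha_x$ as a linear character of the additive group $\fk$. Every linear character of $\fk$ arises in this way, by the choice of $\lambda$. The $K$-conjugates of $\alpha_x$ are the $|W|$ characters that agree with it on $\log R_x$, and their sum is $\theta_x(1)\theta_x$. Thus distinct orbits give distinct characters, and the squares of the degrees add up to $|K|$.
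\end{proof}

For $i\geq1$ let $\sigma_i:\Omega_i\to\og$ be the leading term map. It is onto, its kernel is $\Omega_{i+1}$, and
$$
gx\equiv x+\pi^i[\sigma_i(g),x]\mod\pi^{i+1},\qquad \sigma_{i+i'}([g,h])=[\sigma_i(g),\sigma_{i'}(h)]
$$
for $g\in\Omega_i$, $h\in\Omega_{i'}$ and $x\in\g$. Here $gx$ denotes the adjoint action. Since the trace form is perfect, $\g$ is a direct summand of $M_N(\O)$ and $\Omega_1/\Omega_\ell$ embeds in $\GL_N(A)$. Let $\pr:M_N(\O)\to\g$ be the orthogonal projection. Following \cite{BR}, we use the equivariant morphism
$$
L:\G\to\g,\qquad L(g)=\pr(g-g^{-1})/2.
$$

\begin{lemma}\label{L} (a) If $1\leq i\leq r$, then $L$ induces bijections $\Omega_i/\Omega_r\to\pi^i\g/\pi^r\g$ and $\Omega_i\to\pi^i\g$.

(b) If $g\in S_r(x)$, then $[x,L(g)]\equiv0\bmod\pi^r$. The converse holds for $g\in\Omega_1$.

(c) If $\G$ is connected and $\mathbf U$ is the unipotent radical of a parabolic subgroup of $\G_k$, then $L$ maps $\mathbf U$ isomorphically onto its Lie algebra.
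\end{lemma}

\begin{proof} (a) For $g\in\Omega_1$ and $h\in\Omega_i$ we have $L(gh)\equiv L(g)+\pi^i\sigma_i(h)\bmod\pi^{i+1}$. Now use induction and completeness.

(b) Put $w=x-gxg^{-1}\in\g$. Then $[x,L(g)]=\pr(wg+g^{-1}w)/2$. The right side is a linear function of $w$, and for $g\in\Omega_1$ this function is congruent to the identity modulo $\pi$.

(c) Choose a cocharacter whose positive weight spaces span the Lie algebra of $\mathbf U$. By equivariance, $L$ maps $\mathbf U$ into that Lie algebra. In root coordinates the map is homogeneous for positive weights and its linear part is the identity. It is therefore triangular, hence invertible.
\end{proof}

\begin{cor}\label{orb} Let $\ell/3\leq j<\ell$. Then $x\mapsto\theta_x$ induces a $G$-equivariant bijection from the $\Omega_j$-orbits on $\g/\pi^{\ell-j}\g$ onto the irreducible characters of $\Omega_j/\Omega_\ell$. The orbit of $x$ has $\theta_x(1)^2$ elements, and the stabilizer of $\theta_x$ is $S_{\ell-j}(x)\Omega_j$.
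\end{cor}

\begin{proof} By Lemma \ref{L}(a), $\pr$ is an additive bijection $\fk\to\pi^j\g/\pi^\ell\g$. Thus $x\mapsto\alpha_x$ identifies $\g/\pi^{\ell-j}\g$ with the dual group of $\fk$, and Lemma \ref{kir} applies.
\end{proof}

\section{Extending $\theta_x$}

Determinants are a familiar means of extending characters attached to semisimple elements \cite{Ho} or to rings of length two \cite{Si}. We apply them to a flag that exists only over a possibly ramified extension of $\O$, and this removes all conditions on $x$.

\begin{prop}\label{key} Let $x\in M_N(\O)$ and $\ell/3\leq j\leq\ell$. Let $Z\subseteq\GL_N(\O)$ be a group commuting with $x$, and let $Z_i$ consist of its elements congruent to $1$ modulo $\pi^i$. Then $Z/Z_\ell$ has a linear character $\phi$ that agrees with $\alpha_x$ on $Z_j$.
\end{prop}

\begin{proof} Let $\O'$ be the ring of integers of a splitting field of the characteristic polynomial of $x$, and let $a_1,\dots,a_N\in\O'$ be the roots of this polynomial. Let $V_i$ be the kernel of $(x-a_1)\cdots(x-a_i)$ on $(\O')^N$. These submodules are $Z$-invariant and increase from $V_0=0$ to $V_N=(\O')^N$. Each $V_i/V_{i-1}$ is free, and $x$ acts on it as the scalar $a_i$. Let $g_i$ be the map induced on this quotient by $g\in Z$, and let $\delta_i(g)=\det g_i$. Each $\delta_i$ is a homomorphism from $Z$ to an abelian group.

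Let $g\in Z_j$. Then $g_i=1+u$ with $u\equiv0\bmod\pi^j$. Let $s_1$ and $s_2$ be the traces of $u$ and $\wedge^2u$. Modulo $\pi^{3j}$ we have
$$
\tr(g_i-g_i^{-1})\equiv2s_1+2s_2-s_1^2\equiv\delta_i(g)-\delta_i(g)^{-1}.
$$
Consequently
\begin{equation}\label{det}
\tr(x(g-g^{-1}))\equiv\sum_ia_i(\delta_i(g)-\delta_i(g)^{-1})\mod\pi^\ell\O'.
\end{equation}
The map $v\mapsto v-v^{-1}$ is a homomorphism from $1+\pi^j\O'$ to $\O'/\pi^\ell\O'$, and $\O\cap\pi^\ell\O'=\pi^\ell\O$. So (\ref{det}) shows that $\alpha_x$ is a linear character of $Z_j$ which is trivial on $Z_j\cap[Z,Z]$. It therefore extends to the abelian group $Z/[Z,Z]$. The extension is trivial on $Z_\ell$, because $\alpha_x$ is.
\end{proof}

\noindent{\it Proof of Theorem \ref{ext}.} Keep the notation of Lemma \ref{kir}. Conjugation by $\widetilde Z$ preserves $\alpha_x$ and $b$, so it gives a homomorphism $\widetilde Z\to\Sp(W)$. Since $|W|$ is odd, $\Sp(W)$ has a Weil representation $\mathcal W$, a genuine linear representation satisfying
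$$
\mathcal W(z)\mathfrak S(s,u)\mathcal W(z)^{-1}=\mathfrak S(s,zu)
$$
(see \cite{Is}). Take $\phi$ as in Proposition \ref{key}. By (\ref{Theta}),
$$
zg\mapsto\phi(z)\mathcal W(z)\Theta(g)
$$
is a representation of the semidirect product $\widetilde Z\ltimes K$.

Suppose $z\in\widetilde Z\cap K$. Conjugation by $z$ changes elements of $\fk$ by brackets, and these lie in $\log R_x$. Hence $\mathcal W(z)=1$. Moreover, $\log z$ commutes with $x$, so $z\in R_x$ and $\Theta(z)$ is the scalar $\alpha_x(z)=\phi(z)$. The representation therefore descends to $\widetilde ZK$, and it restricts to $\Theta$ on $K$.\qed

\section{Smooth elements}\label{sec:smooth}

\begin{lemma}\label{defect} Let $x\in\g$ lift $\xi$, and let $\fz$ be its centralizer in $\g$. The defect of $x$ is finite. It is $0$ if and only if the reduction maps $Z\to C$ and $\fz\to\fc$ are onto. In that case $\sigma_i(Z_i)=\fc$ for all $i\geq1$.
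\end{lemma}

\begin{proof} Let $\pi^\mu$ annihilate the torsion of $\g/[x,\g]$. We may take $\mu=0$ if $\fz\to\fc$ is onto. If $g\in\Omega_1\cap S_{r+\mu}(x)$, Lemma \ref{L}(b) gives $L(g)\in\fz+\pi^r\g$. By Lemma \ref{L}(a,b), $L(g)\equiv L(z)\bmod\pi^r$ for some $z\in Z_1$, and so $g\in Z\Omega_r$.

The compact groups $S_r(x)$ decrease to $Z$, so some $S_\nu(x)$ lies in the open group $Z\Omega_1$. We may take $\nu=1$ if $Z\to C$ is onto. The defect is thus at most $\max(\mu,\nu-1)$.

Conversely, let $x$ be smooth. Then $S_1(x)=Z\Omega_1$, so $Z\to C$ is onto. An element $g\in\Omega_i$ lies in $S_{i+1}(x)=Z\Omega_{i+1}$ if and only if $\sigma_i(g)\in\fc$. Hence $\sigma_i(Z_i)=\fc$. Finally, $\pi^{-1}L(Z_1)\subseteq\fz$ maps onto $\fc$.
\end{proof}

Suppose for the moment that $\G$ is classical, so that $\g$ consists of the skew elements of $\mathrm{End}_\Lambda V$. Extend the involution to $P=\Lambda[t]$ by $t^*=-t$. A monic $g\in P$ is \emph{self-dual} if $g^*=(-1)^{\deg g}g$. Each $x\in\g$ makes $V$ a $P$-module. We say that $x$ is \emph{rational}, or has a rational canonical form, of type $(g_1,\dots,g_n)$ if the $g_i$ are monic and self-dual and
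\begin{equation}\label{rat}
V\cong\bigoplus_{i=1}^nP/(f_i),\qquad f_i=g_ig_{i+1}\cdots g_n.
\end{equation}
The same definition applies modulo $\pi^r$. The type is determined by the Fitting ideals of the module, so it is invariant under conjugation. Every $\xi\in\og$ is rational, because the module $\oV=V/\pi V$ is isomorphic to its dual.

\begin{lemma}\label{ratlift} (a) Rational elements of $\g$ are smooth.

(b) Suppose $y\in\g$ is rational modulo $\pi^r$, and let $(g_i)$ be any monic self-dual lift of its type. Then there is a rational $x\in\g$ of type $(g_i)$ with $x\equiv y\bmod\pi^r$.
\end{lemma}

\begin{proof} Of any two $f_i$, one divides the other, and both are monic. Hence every endomorphism of the reduction modulo $\pi^r$ of the module (\ref{rat}) lifts to that module.

(a) Let $g\in S_r(x)$. Then $g\equiv a\bmod\pi^r$ for some $a\in E=\mathrm{End}_PV$, and $a^*a\equiv1$. As $p$ is odd, the binomial series defines $a(a^*a)^{-1/2}\in E$. This element belongs to $Z$ and is congruent to $g$.

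(b) Let $V'=\bigoplus P/(f_i)$, and identify $V'/\pi^rV'$ with $V/\pi^rV$. The sesquilinear forms on $V'$ for which $t$ is skew correspond to the $P$-homomorphisms from $V'$ to its $*$-dual. This dual is isomorphic to $V'$, since the $f_i$ are monic and self-dual. So the given form on $V/\pi^rV$ lifts to such a form on $V'$. After averaging, the lift has the same symmetry as the form on $V$.

Identify the $\Lambda$-modules $V'$ and $V$ compatibly with their reductions. The two forms then differ by a self-adjoint operator congruent to $1$ modulo $\pi^r$. Its square root is an isometry between them, and transports $t$ to the required $x$.
\end{proof}

\begin{prop}\label{exist} For every $\G$, each $\xi\in\og$ has a smooth lift.
\end{prop}

\begin{proof} For classical $\G$ use Lemma \ref{ratlift} with $r=1$. For simple $\G$ we follow the construction of nilpotent sections in \cite{M2}.

Let $\xi=s+e$ be the Jordan decomposition. As $p$ is very good, the centralizer of $s$ in $\G_k$ is connected and is a Levi subgroup over $\overline k$, and $s$ lies in the Lie algebra of its central torus \cite{Ste,J}. Lift this torus to a torus of $\G$ with centralizer $\mathbf H$, and lift $s$ to an element $\tilde s$ of the Lie algebra of the lifted torus. Then $C$ and $\fc$ are the centralizers of $e$ in $\mathbf H(k)$ and in its Lie algebra.

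The element $e$ has an associated cocharacter of $\mathbf H_k$ defined over $k$ \cite{M1}, which we lift to $\mathbf H$. Let $\mathbf Q$ be the parabolic subgroup of $\mathbf H$ that it defines, with Lie algebra $\mathfrak q$. Let $\mathfrak v$ be the sum of the weight spaces of weight at least $2$. By \cite[5.8, 5.9]{J},
$$
e\in\mathfrak v_k,\qquad C\subseteq\mathbf Q(k),\qquad\fc\subseteq\mathfrak q_k,\qquad[\mathfrak q_k,e]=\mathfrak v_k.
$$
Lift $e$ to $\tilde e\in\mathfrak v$. The last equality says that the orbit map $\mathbf Q\to\mathfrak v$ of $\tilde e$ is smooth along the special fiber. By Hensel's lemma, the centralizers of $\tilde e$ in $\mathbf Q(\O)$ and $\mathfrak q$ map onto $C$ and $\fc$. They also centralize $\tilde s$, so $\tilde s+\tilde e$ is smooth by Lemma \ref{defect}.
\end{proof}

\section{Counting orbits and linear characters}\label{sec:count}

Fix $\xi\in\og$. A lift $y\in\g$ of $\xi$ is \emph{full modulo $\pi^r$} if $S_r(y)$ maps onto $C$. Smooth lifts are full modulo every $\pi^r$. For $w\in\g$, let $\eta_w$ be the functional $\langle w,\cdot\rangle$ on $\fc$. The next lemma is a standard lifting argument; compare the shadows of \cite{AKOV}.

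\begin{lemma}\label{step} Let $x$ be a smooth lift of $\xi$, and let $r\geq1$. Then $x+\pi^rw$ is full modulo $\pi^{r+1}$ if and only if $\eta_w\in\fa$. Such elements fall into exactly $q^c$ conjugacy classes modulo $\pi^{r+1}$.
\end{lemma}

\begin{proof} An element of $G$ carrying $x+\pi^rw$ to $x+\pi^rw'$ modulo $\pi^{r+1}$ lies in $S_r(x)=\Omega_rZ$. For $g\in\Omega_r$ and $z\in Z$,
$$
gz(x+\pi^rw)\equiv x+\pi^r(zw+[\sigma_r(g),x])\mod\pi^{r+1}.
$$
Now $[\og,\xi]=\fc^\perp$ and $Z\to C$ is onto. So there is a conjugating element above a given $\overline z\in C$ if and only if $\overline z\eta_w=\eta_{w'}$. Both claims follow.
\end{proof}

We compute $\fa$ first for classical $\G$. Let $\xi$ have type $(g_i)$, and set
$$
\oE=\mathrm{End}_P\oV,\qquad Y=\bigoplus_{i=1}^nP/(\pi,g_i).
$$
Then $\fc$ and $C$ consist of the skew and the unitary elements of $\oE$. The module $f_{i+1}\oV/f_i\oV$ is free of rank $i$ over $P/(\pi,g_i)$. Taking traces on these modules gives a $P$-linear map $T:\oE\to Y$. Let $Y^-$ be the skew part of $Y$.

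\begin{lemma}\label{trace} The map $T$ is onto, has kernel $[\oE,\oE]$, and commutes with $*$. In particular, $T(\fc)=Y^-$.
\end{lemma}

\begin{proof} Let $e_1,\dots,e_n$ be the projections of the decomposition (\ref{rat}) of $\oV$, and let $e_{n+1}=0$. Off-diagonal blocks are commutators and $e_i\oE e_i=Pe_i$. Hence the elements $e_i-e_{i+1}$ generate the $P$-module $\oE/[\oE,\oE]$. The element $g_i(e_i-e_{i+1})$ is the commutator of multiplication by $g_i$, from the $(i+1)$st summand to the $i$th, with the natural map in the other direction. Also, $T(e_i-e_{i+1})$ is the standard generator of the $i$th summand of $Y$. So $T$ induces an isomorphism $\oE/[\oE,\oE]\to Y$.

The image of $e_i^*$ is dual to the image of $e_i$, hence isomorphic to it. Thus $e_i^*-e_i$ is a commutator, and $T$ commutes with $*$.
\end{proof}

\begin{lemma}\label{aclass} In case (i) of Theorem \ref{small}, $\fa$ consists of the functionals on $\fc$ that factor through $T$. Hence $c=\dim Y^-$.
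\end{lemma}

\begin{proof} Functionals that factor through $T$ are $C$-invariant. Conversely, let $\eta\in\fa$ and extend it to $\oE$ by $0$ on self-adjoint elements. The set
$$
B=\{a\in\oE\mid\eta(ab)=\eta(ba)\text{ for all }b\in\oE\}
$$
is a subalgebra containing $C$ and the image of $P$. By Lemma \ref{trace}, it suffices to prove that $B=\oE$.

If $e$ is a self-adjoint idempotent, then $1-2e\in C$, so $e\in B$. Suppose next that $e$ and $e^*$ are orthogonal idempotents. By the hypothesis on $q$, there is a unit $s\in\Lambda/\pi\Lambda$ with $ss^*\neq1$. The element $se+(s^*)^{-1}e^*+(1-e-e^*)$ lies in $C$, and $e+e^*\in B$. It follows that $e\in B$.

Let $y\in\oE$ be skew, and let $e\in k[y]$ be the projection onto its generalized $1$-eigenspace. Then $e^*$ is the projection onto the generalized $(-1)$-eigenspace, so $e,e^*\in B$. The element $y'=y-e+e^*$ is skew and $1\pm y'$ are invertible. Its Cayley transform $u=(1-y')(1+y')^{-1}$ lies in $C$, and $1+u=2(1+y')^{-1}$. Hence $y'\in B$, and so $y\in B$.

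By \cite{QSS}, $\oV$ is an orthogonal sum of submodules, each of which is either indecomposable or a sum of two totally isotropic indecomposables. This gives a complete set of orthogonal idempotents of $\oE$ that have indecomposable images and are permuted by $*$. They all lie in $B$. Let $e,e'$ be two of them, and let $a\in e\oE e'$.

If $e'\neq e^*$, then $a=e(a-a^*)\in B$. If $e'=e^*=e$, then $a\in Pe\subseteq B$, since indecomposable modules are cyclic.

Suppose finally that $e'=e^*\neq e$ and $a\neq0$. The indecomposable modules $e^*\oV$ and $e\oV$ have the same dimension and admit a nonzero homomorphism, so they are isomorphic. Any isomorphism $u:e^*\oV\to e\oV$ generates $e\oE e^*$ over $P$. One of $u\pm u^*$ is again an isomorphism, so we may assume $u^*=\pm u$. If $u$ is skew, then $u\in B$. Otherwise let $v\in e^*\oE e$ be its inverse. Then $w=u+v+(1-e-e^*)$ is a self-adjoint involution, so $w\in C$ and $u=ew\in B$.
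\end{proof}

Now let $\G$ be connected of rank at least $2$. Let $\gamma$ be the highest root and $\xi_0\in\og$ a nonzero vector of weight $\gamma$. The long root elements are the $\oG$-conjugates of the nonzero multiples of $\xi_0$. The stabilizer of the line through $\xi_0$ is a parabolic subgroup $\mathbf Q$ of $\G_k$. Let $\mathbf U$ be its unipotent radical and $\mathbf M$ the derived group of its standard Levi subgroup, with Lie algebras $\mathfrak u$ and $\mathfrak m$. The cocharacter $\gamma^\vee$ grades $\og$, and
$$
\mathfrak u=\og(1)\oplus\og(2),\qquad\og(2)=k\xi_0,\qquad\dim\mathfrak u=2h-3.
$$

\begin{lemma}\label{aroot} In case (iii) of Theorem \ref{small}, $\fa=0$.
\end{lemma}

\begin{proof} We may assume $\xi=\xi_0$. Since $\G$ is not of type $A$, the parabolic $\mathbf Q$ is maximal and $\fc=\mathfrak m\oplus\mathfrak u$. As $\mathbf M$ is simply connected, $\fc$ is generated over $\overline k$ by its root vectors. Nonproportional roots have independent differentials, because $p$ is odd and very good. So every root of $\fc$ other than $\gamma$ is nonzero on the Cartan subalgebra $\ker d\gamma$ of $\mathfrak m$. Also $\og(2)=[\og(1),\og(1)]$. Thus $[\fc,\fc]=\fc$.

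Let $x$ be a smooth lift of $\xi$ and let $\eta_w\in\fa$. By Lemma \ref{step}, each element of $C$ lifts to some $g\in S_2(x+\pi w)$. For $z\in\fz$, Lemma \ref{L}(b) gives
$$
0\equiv\langle[x+\pi w,L(g)],z\rangle=\pi\langle w,[L(g),z]\rangle\mod\pi^2.
$$
Therefore the Lie subalgebra $\{a\in\fc\mid\eta_w([a,\fc])=0\}$ contains $L(C)$. By Lemma \ref{L}(c), $L(C)$ contains the nilradical of the Lie algebra of each Borel $k$-subgroup of $\mathbf Q$. These generate $\fc$. Hence $\eta_w$ vanishes on $[\fc,\fc]=\fc$.
\end{proof}

In case (ii) we use the following fact: the centralizer in $\G$ of any lift of a regular element is a smooth commutative $\O$-group scheme (\cite[\S\S3, 4]{R}, \cite[\S4.2]{BC}). Thus every lift of $\xi$ is smooth, $Z$ is abelian, and $\fa$ is the whole dual of $\fc$.

\begin{prop}\label{count} Assume (i), (ii) or (iii) of Theorem \ref{small}, and let $r\geq1$.

(a) The lifts of $\xi$ that are full modulo $\pi^r$ form $q^{(r-1)c}$ conjugacy classes modulo $\pi^r$. Each class contains a smooth element, which in case (i) can be taken rational.

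(b) For such an element, $Z/Z_i$ has $|C/[C,C]|\,q^{(i-1)c}$ linear characters for every $i\geq1$.
\end{prop}

\begin{proof} (a) We use induction on $r$. The case $r=1$ is given by Lemma \ref{ratlift} and Proposition \ref{exist}. Let $x$ be a representative, as in the statement, of a full class modulo $\pi^r$. By Lemma \ref{step}, there are $q^c$ full classes modulo $\pi^{r+1}$ above it. We must find suitable representatives for them. In case (ii) all lifts are smooth. In case (iii) the only such class is that of $x$.

Consider case (i). A monic self-dual polynomial of degree $m$ modulo $\pi^r$ has $q^m$ monic self-dual lifts modulo $\pi^{r+1}$ if $\Lambda\neq\O$, and $q^{\lfloor m/2\rfloor}$ if $\Lambda=\O$. These numbers are also the orders of the skew part of the corresponding summand of $Y$. By Lemma \ref{aclass}, the type of $x$ modulo $\pi^r$ therefore has $q^c$ lifts modulo $\pi^{r+1}$. Lemma \ref{ratlift} turns them into $q^c$ rational elements congruent to $x$ modulo $\pi^r$. These are full, and they are pairwise nonconjugate modulo $\pi^{r+1}$ because their types differ. So they represent all the classes in question.

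(b) We have $Z/Z_1\cong C$ and $Z_i/Z_{i+1}\cong\fc$. The $Z$-invariant linear characters of $Z_i/Z_{i+1}$ are the $\lambda_0\circ\eta$ with $\eta\in\fa$. It suffices to show that each of them extends to $Z/Z_{i+1}$. This is clear in cases (ii) and (iii).

In case (i), the determinants on the free $P/(g_s)$-modules $f_{s+1}V/f_sV$ give a homomorphism from $Z/Z_{i+1}$ to the abelian group $\prod_s(P/(\pi^{i+1},g_s))^\times$. On $Z_i$ it is $z\mapsto1+\pi^iT(\sigma_i(z))$. By Lemma \ref{aclass}, $\lambda_0\circ\eta$ factors through this map, and so it extends.
\end{proof}

\section{Clifford theory}

\noindent{\it Proof of Theorem \ref{cliff}.} (a) The hypothesis gives $S_{\ell-j}(x)\subseteq Z\Omega_j$. By Corollary \ref{orb}, the stabilizer of $\theta_x$ is $Z\Omega_j$. Theorem \ref{ext}, applied to the image of $Z$ in $\GL_N(\O)$, provides $\omega$. Since $Z\Omega_j/\Omega_j\cong Z/Z_j$, the rest follows from the theorems of Gallagher and Clifford.

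(b) By Mackey's formula, the restriction to $\Omega_i$ is $\ind_{Z_i\Omega_j}^{\Omega_i}\omega\tau$. This is irreducible by the Clifford correspondence, since $Z_i\Omega_j$ is the stabilizer of $\theta_x$ in $\Omega_i$. It is clearly stable under $Z\Omega_i$. Conversely, an element that stabilizes it takes $\theta_x$ to an $\Omega_i$-conjugate, and so lies in $Z\Omega_i$.

(c) Let $X_\delta$ be the closure of the set of $x\in\g$ that have abelian centralizer $Z$ and defect at most $\delta$. The centralizer is abelian outside the zero set of a nonzero polynomial. By Lemma \ref{defect}, the normalized Haar measure of $X_\delta$ therefore tends to $1$ as $\delta\to\infty$.

For a $G$-invariant set $\mathcal I$ of irreducible characters of $\Omega_j/\Omega_\ell$, the squares of the degrees of the irreducible characters of $\G(A)$ over $\mathcal I$ add up to $[G:\Omega_j]\sum_{\theta\in\mathcal I}\theta(1)^2$. By (a) and Corollary \ref{orb}, the share of $|\G(A)|$ taken by our characters is then at least the proportion of $\g/\pi^{\ell-j}\g$ covered by $X_{\ell-2j}$. This is at least the measure of $X_{\ell-2j}$, and $\ell-2j\to\infty$.

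(d) Suppose $y$ is rational modulo $\pi^j$. By Lemma \ref{ratlift}, it is congruent to a smooth element modulo $\pi^j$. If $y$ is congruent to a smooth element, then $\theta_y$ extends by (a). It remains to show that $\theta_y=\alpha_y$ does not extend when $y$ is not rational modulo $\pi^j$.

Let $r$ be the largest integer such that $y$ is rational modulo $\pi^r$, so that $1\leq r<j$. Write $y=x+\pi^rw$ with $x$ rational. By Proposition \ref{count}(a), $y$ is not full modulo $\pi^{r+1}$, so $\eta_w\notin\fa$. Since $\Lambda$ contains a skew unit $\iota$, we have $\oE=\fc\oplus\iota\fc$, and hence $[\oE,\oE]\cap\fc=[\fc,\fc]$. By Lemmas \ref{trace} and \ref{aclass}, $\eta_w$ does not vanish on $[\fc,\fc]$.

We may thus choose $g\in Z_{j-r}$ and $h\in Z_{j-1}$ such that
$$
\zeta=\lambda_0(\eta_w([\sigma_{j-r}(g),\sigma_{j-1}(h)]))\neq1.
$$
Both $g$ and $h$ fix $y$ modulo $\pi^j$, so they stabilize $\alpha_y$. Their commutator lies in $Z_{\ell-1-r}\subseteq Z_j$, and $\alpha_x([g,h])=1$ by Proposition \ref{key}. Therefore
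$$
\alpha_y([g,h])=\alpha_x([g,h])\,\alpha_{\pi^rw}([g,h])=\zeta\neq1.
$$
No linear character of the stabilizer can extend $\alpha_y$.\qed

\section{Small characters}

\noindent{\it Proof of Theorem \ref{small}.} Put $r=\ell-j$, so that $r-j$ is $0$ or $1$.

(a) Let $\chi$ be an irreducible character over $\xi$. By Corollary \ref{orb}, $\chi$ lies over $\theta_y$ for some lift $y$ of $\xi$, and $\theta_y(1)=q^{(r-j)d}$. Set $S=S_r(y)$, and let $e$ be the multiplicity of $\theta_y$ in $\chi$. Since $[S\Omega_j:S]=\theta_y(1)^2$, we have
$$
\chi(1)=e\,[G:S\Omega_j]\,\theta_y(1)=e\,[G:S]\,q^{-(r-j)d}.
$$
The image $\overline S$ of $S$ in $\oG$ is contained in $C$. For $1\leq i<r$, the additive group $\mathfrak s_i=\sigma_i(S\cap\Omega_i)$ is contained in $\fc$. Computing $[G:S]$ layer by layer, and using $2(r-1)-(r-j)=\ell-2$, we obtain
\begin{equation}\label{deg}
\chi(1)=D(\xi)\cdot e\,[C:\overline S]\prod_{i=1}^{r-1}[\fc:\mathfrak s_i].
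\end{equation}

(b) A smooth lift exists by Proposition \ref{exist}. For $\chi=\chi(x,\tau)$ we have $e=\tau(1)$, and all the indices in (\ref{deg}) equal $1$ by Lemma \ref{defect}.

(c) If $\chi$ is small, (\ref{deg}) shows that $y$ is full modulo $\pi^r$. By Proposition \ref{count}(a), we may replace $y$ by one of the smooth representatives $x$ found there. Then $\chi=\chi(x,\tau)$ by Theorem \ref{cliff}(a), and $\tau$ is linear by (b). Different classes modulo $\pi^r$ give nonconjugate characters $\theta_x$, by Corollary \ref{orb}. So Proposition \ref{count} shows that the number of small characters is
$$
q^{(r-1)c}\cdot|C/[C,C]|\,q^{(j-1)c}=|C/[C,C]|\,q^{(\ell-2)c}.
$$

(d) The values of $c$ were found in \S\ref{sec:count}.\qed

\begin{note}{\rm In case (i), the proof labels each small character over $\xi$ by two pieces of data. The first is a sequence of monic self-dual lifts modulo $\pi^{\lceil\ell/2\rceil}$ of the polynomials $f_i/f_{i+1}$. The second is a linear character of $Z/Z_{\lfloor\ell/2\rfloor}$.}
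\end{note}

\section{Regular characters}

\noindent{\it Proof of Theorem \ref{reg}.} (a) Every lift of $\xi$ is smooth and has abelian centralizer. The result follows from Corollary \ref{orb} and Theorems \ref{cliff}(a) and \ref{small}.

(b) We use Kostant's theorem in the form given in \cite[\S3]{R}. Over $\overline k$, the set $f+\mathfrak b$ consists of regular elements. It contains an affine subspace $\Sigma$, no two points of which are conjugate, such that the action map $\mathbf N\times\Sigma\to f+\mathfrak b$ is an isomorphism. Consequently, a $\oG$-orbit that meets $f+\mathfrak b$ does so in one free $\mathbf N(k)$-orbit, and $\mathfrak n\cap\fc=0$ for $\xi\in f+\mathfrak b$.

Let $N_i$ be the intersection of $\mathbf N(A)$ with $\Omega_i/\Omega_\ell$. Let $X$ be an irreducible $\G(A)$-module, and decompose it into eigenspaces $X_\xi$ for $\Omega_{\ell-1}$. Each of them is an $\Omega_1$-module. Since $\mathfrak n^\perp=\mathfrak b$, the subspace on which $N_{\ell-1}$ acts through $\psi$ is the sum of the $X_\xi$ with $\xi\in f+\mathfrak b$. If this sum is zero, then $\psi$ does not occur in $X$.

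Otherwise the sum is $\ind_{N_1}^{\mathbf N(A)}X_\xi$ for a regular $\xi$. The multiplicity of $\psi$ in $X$ then equals that of $\psi|_{N_1}$ in $X_\xi$. By (a),
$$
\dim X_\xi=q^{(\ell-2)\dim\mathfrak n}=[N_1:N_{\ell-1}].
$$

Let $u\in N_i\setminus N_{i+1}$, where $1\leq i\leq\ell-2$. Conjugation by $g\in\Omega_{\ell-1-i}$ multiplies the action of $u$ on $X_\xi$ by the scalar $\lambda_0(\langle\xi,[\sigma_{\ell-1-i}(g),\sigma_i(u)]\rangle)$. As $\sigma_i(u)\notin\fc$, this scalar differs from $1$ for some $g$. Hence the character of $X_\xi$ vanishes on $N_1\setminus N_{\ell-1}$, and the multiplicity is $\dim X_\xi/[N_1:N_{\ell-1}]=1$. Frobenius reciprocity completes the proof.\qed

\section{The least degree of a primitive character}\label{sec:least}

Let $\G$ be as in Theorem \ref{least}, with $h=n$ and $\kappa=1$ for $\GL_n$ and $\U_n$. Keep the notation preceding Lemma \ref{aroot}. The root $\gamma$ is $\kappa$ times an indivisible character of the standard maximal torus $\mathbf T$ of $\G_k$. By Lang's theorem, $\gamma(\mathbf T(k))$ has index $\kappa$ in $k^\times$. Thus the $M=(q-1)[\oG:\mathbf Q(k)]$ long root elements form $\kappa$ orbits of equal size. The order formulas give the following values.
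$$
\begin{array}{l|l|l}
\text{type}&h&M\\ \hline
C_n\ (n\geq2)&n+1&q^{2n}-1\\
B_n\ (n\geq3)&2n-1&(q^{2n}-1)(q^{2n-2}-1)/(q^2-1)\\
D_n^{\pm}\ (n\geq4)&2n-2&(q^n\mp1)(q^{n-2}\pm1)(q^{2n-2}-1)/(q^2-1)\\
{}^3D_4&6&(q^2-1)(q^8+q^4+1)\\
G_2&4&q^6-1\\
F_4&9&(q^4+1)(q^{12}-1)\\
E_6^{\pm}&12&(q^4+1)(q^9\mp1)(q^{12}-1)/(q^3\mp1)\\
E_7&18&(q^6+1)(q^{14}-1)(q^{18}-1)/(q^4-1)\\
E_8&30&(q^{10}+1)(q^{24}-1)(q^{30}-1)/(q^6-1)
\end{array}
$$
For $\GL_n$ and $\U_n$ we have $M=(q^n-\epsilon^n)(q^{n-1}-\epsilon^{n-1})/(q-\epsilon)$. In all cases,
\begin{equation}\label{M}
M<2q^{2h-2}\leq(q-1)q^{2h-2}.
\end{equation}

\begin{lemma}\label{minorb} Let $\ell\geq3$ and let $\xi$ be noncentral, with $d\geq h$. Then $D(\xi)>D(\xi_0)$.
\end{lemma}

\begin{proof} The $\oG$-conjugates of $\xi_0$ span $[\og,\og]$, whose orthogonal complement is the center. So we may assume $\langle\xi,\xi_0\rangle\neq0$, which says that the component of $\xi$ in $\og(-2)$ is nonzero. Bracketing with this component is injective on $\og(1)$ and on $\og(2)$, so $\mathfrak u\cap\fc=0$. By Lemma \ref{L}(b,c), $\mathbf U(k)$ acts freely on the set of all such $\xi$.

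The value $\langle\xi,\xi_0\rangle$ is preserved by $\mathbf U(k)$ and is scaled by $\mathbf T(k)$ through $\gamma^{-1}$. Hence $[\oG:C]\geq\kappa^{-1}(q-1)q^{2h-3}$. The orbit of $\xi_0$ has dimension $2h-2$. Since $\ell\geq3$, (\ref{M}) now yields
$$
D(\xi)\geq\kappa^{-1}(q-1)q^{2h-2}q^{(\ell-2)(h-1)}>\kappa^{-1}Mq^{(\ell-2)(h-1)}=D(\xi_0).
$$
\end{proof}

\noindent{\it Proof of Theorem \ref{least}.} By Theorem \ref{small}(a,b), the least degree is the minimum of $D(\xi)$ over noncentral $\xi$.

(a) Outside type $A$, every nonzero element that is not a long root element has $d\geq h$. For nilpotent elements this holds because the minimal nilpotent orbit is unique. For the others it holds because a proper Levi subgroup has codimension greater than $2h-2$. Lemma \ref{minorb} gives the formula, and shows that the characters attaining it are the small characters over the $\kappa$ orbits of long root elements.

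The centralizer of $\xi_0$ is $\mathbf M(k)\mathbf U(k)$ if $\kappa=1$, and $\{\pm1\}\times\mathbf M(k)\mathbf U(k)$ if $\kappa=2$. For $q>3$ the group $\mathbf M(k)\mathbf U(k)$ is perfect. Indeed, $\mathbf M(k)$ is perfect, and the abelianization of $\mathbf U(k)$ is the nontrivial irreducible module $\og(1)$ \cite{ABS}. By Theorem \ref{small}(c,d), there are $\kappa$ small characters over each of the $\kappa$ orbits.

Let $\G$ be symplectic, and consider the Weil modules of types $\lambda$ and $a\mapsto\lambda(ua)$, where $u$ is a nonsquare unit. By \cite[Theorem 1.1 and \S8]{SS}, each top layer has two distinct irreducible constituents. They lie over elements of rank one and have the degree just found. The elements for the two types differ by the factor $u$, so they belong to different orbits. This accounts for all four characters.

(b) A nonscalar $\xi$ has $d\geq n$ unless it is the sum of a scalar and an operator of rank one. In that case $d=n-1$. The index $[\oG:C]$ is then $M$ if the rank one operator is nilpotent, and $q^{n-1}(q^n-\epsilon^n)/(q-\epsilon)$ otherwise. Together with Lemma \ref{minorb}, this gives the formula.

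Let $\G=\U_n$ and $q>3$. The type of such a $\xi$ is given by two self-dual linear polynomials $g_1$ and $g_{n-1}$, and it determines the orbit. So there are $q^2$ orbits, each with $c=2$. The group $C$ is either $\U_1(k)\times\U_{n-1}(k)$ or $(\U_1(k)\times\U_{n-2}(k))\ltimes\mathbf U(k)$, and its abelianization has order $(q+1)^2$. By Theorem \ref{small}(c), the total number of small characters over these orbits is
\begin{equation}\label{total}
(q+1)^2q^{2\ell-2}=|\U_1(A)|^2.
\end{equation}

By \cite[Theorem 1.1 and \S8]{SS}, $Top$ has $|\U_1(A)|$ distinct irreducible constituents. They lie over elements of rank one, and their degrees show that they are small. Their products with the $|\U_1(A)|$ linear characters $\nu\circ\det$ are therefore among the characters counted in (\ref{total}). It remains to see that these products are distinct.

Suppose $\nu\circ\det$ carries one constituent of the Weil module $X$ to another. Then it occurs in $\mathrm{End}\,X$, which is the permutation module on $V/\pi^\ell V$. So it is trivial on the stabilizer of some vector. Every vector lies in a nondegenerate free summand of rank at most $2$. Since $n\geq3$, the determinant maps its stabilizer onto $\U_1(A)$. Hence $\nu=1$.\qed

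\end{document}
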